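# A short proof of blow-up for the Nakao-type system with derivative nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmieri and Takamura proved finite-time blow-up, with lifespan bounds, for a damped Klein–Gordon equation coupled to a wave equation through $|v_t|^p$ and $|u_t|^q$. We give a short, self-contained proof. One weighted sum $E$ of two integrals of the solution satisfies $E'\gtrsim \sigma(t)E^{\min\{p,q\}}$, and a single integration gives both the subcritical and the critical lifespan bound. The proof uses no representation formula, special function, iteration, slicing or Kato-type lemma. It needs no relation between the damping and the mass.

## 1. Introduction

Consider the Cauchy problem

$$
\begin{cases}
u_{tt}-\Delta u+bu_t+m^2u=|v_t|^p,\\
v_{tt}-\Delta v=|u_t|^q,\\
(u,u_t,v,v_t)|_{t=0}=\varepsilon(u_0,u_1,v_0,v_1)
\end{cases}
\tag{1}
$$

on $[0,T)\times\mathbb R^n$, where $p,q>1$ and $0<T\le\infty$. Put

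$$
\theta=\frac1{pq-1}-\frac{n-1}2 .
$$

We allow weak solutions. A *solution* is a pair $u,v\in L^1_{\rm loc}$ on $[0,T)\times\mathbb R^n$, with $u_t\in L^q_{\rm loc}$, $v_t\in L^p_{\rm loc}$ and $(u,v)|_{t=0}=\varepsilon(u_0,v_0)$, such that

$$
\iint\big(-u_t\phi_t-u\Delta\phi+bu_t\phi+m^2u\phi-|v_t|^p\phi\big)\,dx\,dt=\varepsilon\int u_1\,\phi(0,x)\,dx
$$

for all $\phi\in C_c^\infty([0,T)\times\mathbb R^n)$, and the corresponding identity holds for $v$. This includes classical solutions and the energy and weak solutions of [2, 3].

**Theorem.** *Let $n\ge1$, $b\ge0$, $m^2\ge0$, and let $p,q>1$ satisfy $\theta\ge0$. Let $u_0,u_1,v_0,v_1\in L^1(\mathbb R^n)$ be nonnegative and supported in $\{|x|\le R\}$, with $v_1\not\equiv0$. If $0<\varepsilon\le1$ and (1) has a solution on $[0,T)$ supported in $\{|x|\le R+t\}$, then $T<\infty$, and*

$$
T\le
\begin{cases}
C\varepsilon^{-1/\theta}, & \theta>0,\\[2pt]
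\exp\big(C\varepsilon^{-(pq-1)}\big), & \theta=0.
\end{cases}
\tag{2}
$$

*The constant $C$ depends only on $n,p,q,b,m^2,R$ and $v_1$.*

This contains the main theorem of Palmieri and Takamura [1, Theorem 2.1], with $\varepsilon_0=1$.

### Previous results

Chen [2] proved (2) for $(b,m^2)=(1,0)$ and $\theta>0$, with $u_1$ also nontrivial. He used an exponential test function and an iteration with slicing.

Palmieri and Takamura [1] proved (2) for $\theta\ge0$, $b>0$ and $b^2\ge4m^2$, with data in $C^2\times C^1$ and $\varepsilon$ small. Following Zhou [5], they reduce to one space dimension and work on a characteristic line. They represent $u$ by a Bessel kernel, whose positivity requires $b^2\ge4m^2$. They then run two different sliced iterations, one for $\theta>0$ and one for $\theta=0$.

Li and Palmieri [3] added a time-dependent damping term to the second equation. Their Theorem 2.2 includes the case $(b,m^2)=(1,0)$, $\theta\ge0$ of (1) for weak solutions with $u_1\ge u_0$. Their proof uses exponential test functions and again an iteration.

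Liu [4] has also studied Nakao-type systems with derivative nonlinearities, by a "renormalized Kato theory". I have not been able to consult that paper, so the comparison below is with [1, 2, 3]. I understand that it addresses the range $b^2<4m^2$, and I claim no priority for blow-up in that range.

### What is new

The contribution is the proof, specifically the normalization (9) and the Lemma of Section 2. Together they replace all the iterations.

The iterations build up the exponent $pq$ by repeatedly substituting one inequality into the other. Our normalization instead moves all dependence on $\varepsilon$, and all decay in $t$, into the single coefficient

$$
\sigma(t)=\big(\varepsilon(1+t)^{-(n-1)/2}\big)^{pq-1}.
$$

Both cases of (2) then follow from $\int_0^T\sigma\,dt\le C$. To prove that bound, an inequality $E'\gtrsim\sigma E^r$ with *any* $r>1$ is enough, and we get one by adding the two inequalities with suitable weights.

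The other ingredients are known ideas, and we prove what we need of them.

- The test function is a plane-wave version of that of Yordanov and Zhang [6].
- Inequality (8) is the standard estimate for derivative nonlinearities; see [7, §13.2] and [8]. For $(b,m^2)=(1,0)$, versions of (8) and (7) appear in [2] and [3], respectively.
- A large parameter in the test function was used to handle scale-invariant mass terms by Hamouda and Hamza [9].
- Perturbing one functional by another to obtain a superlinear differential inequality is a familiar device; see, for example, [10].

## 2. An elementary lemma

Differential relations between locally absolutely continuous functions are understood almost everywhere.

**Lemma.** *Let $p,q>1$ and $c,k>0$. Let $X\ge0$, $Y\ge1$ and $0<\sigma\le1$ be locally absolutely continuous on $[0,T)$, with*

$$
X'+kX\ge cY^p,\qquad Y'\ge c\,\sigma X^q,\qquad \sigma'\ge-\sigma .
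$$

*Then $\int_0^T\sigma\,dt\le C_1$, where $C_1$ depends only on $p,q,c,k$.*

*Proof.* Since $q>1$, Young's inequality gives $K=K(q,c,k)>1$ such that

$$
(k+1)x\le \tfrac c2+c(K-1)x^q\qquad\text{for all }x\ge0 .
$$

Set $E=KY+\sigma X$, so that $E\ge1$. The hypotheses, the choice of $K$ and $Y\ge1$ give

$$
E'\ge\sigma\big(cKX^q+cY^p-(k+1)X\big)\ge c\,\sigma\big(X^q+Y^p-\tfrac12\big)\ge\tfrac c2\,\sigma\,(X^q+Y^p).
\tag{3}
$$

Let $r=\min\{p,q\}>1$ and $N=\max\{X,Y\}\ge1$. Then $X^q+Y^p\ge N^r$ and $E\le(K+1)N$. Hence $E'\ge\frac c2(K+1)^{-r}\sigma E^r$, and for every $\tau<T$,

$$
\frac{c}{2(K+1)^r}\int_0^\tau\sigma\,dt\le\int_0^\tau\frac{E'}{E^r}\,dt\le\int_1^\infty\frac{ds}{s^r}=\frac1{r-1}.\qquad\square
$$

## 3. Proof of the Theorem

Put

$$
a=\frac{n-1}2,\qquad \lambda=\sqrt{1+b+m^2},\qquad \psi(t,x)=e^{\lambda(x_1-t)} .
$$

Define the following functions of $t$, with all integrals taken over $x\in\mathbb R^n$:

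$$
\begin{aligned}
U&=\int u\psi, & F&=\int u_t\psi, & P&=\int|v_t|^p\psi,\\
V&=\int v\psi, & G&=\int v_t\psi, & Q&=\int|u_t|^q\psi .
\end{aligned}
$$

Test (1) with $\eta(t)\psi(t,x)$, where $\eta\in C_c^\infty([0,T))$. This is allowed by the support condition. Since $\psi_t=-\lambda\psi$, $\Delta\psi=\lambda^2\psi$ and $\lambda^2-m^2=1+b$, we obtain

$$
U'+\lambda U=F,\qquad F'+(\lambda+b)F=(1+b)U+P,
\tag{4}
$$

$$
V'+\lambda V=G,\qquad G'+\lambda G=\lambda^2V+Q .
\tag{5}
$$

All six functions are locally integrable, so $U,F,V,G$ have locally absolutely continuous representatives on $[0,T)$. Their initial values are the corresponding integrals of the data. Thus

$$
U(0),\,F(0),\,V(0)\ge0,\qquad G(0)=M\varepsilon,\qquad M:=\int v_1e^{\lambda x_1}dx>0 .
$$

**Step 1: Hölder's inequality.** Write $x=(x_1,x')$ and $s=R+t-x_1$. On the ball $|x|\le R+t$ we have $s\ge0$ and $|x'|^2\le2(R+t)s$. So, for fixed $s$, the variable $x'$ lies in a cube of volume $(8(R+t)s)^a$; for $n=1$ this factor is $1$. Therefore

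$$
\int_{|x|\le R+t}\psi\,dx\le\int_0^\infty e^{\lambda(R-s)}\big(8(R+t)s\big)^a\,ds\le C_0(1+t)^a,
$$

with $C_0=C_0(n,\lambda,R)$. Hölder's inequality for the measure $\psi\,dx$ on this ball gives

$$
P\ge C_0^{1-p}(1+t)^{-a(p-1)}|G|^p,\qquad Q\ge C_0^{1-q}(1+t)^{-a(q-1)}|F|^q .
\tag{6}
$$

**Step 2: signs.** We use only the fact that $y'+\mu y\ge0$ implies $y(t)\ge e^{-\mu t}y(0)$.

By (4), the function $S=F+(1+b)U$ satisfies $S'+(\lambda-1)S=P\ge0$, so $S\ge0$. Next, $U'+(\lambda+1+b)U=S\ge0$, so $U\ge0$. The second equation in (4) now gives

$$
F'+(\lambda+b)F\ge P,\qquad\text{and hence}\qquad F\ge0 .
\tag{7}
$$

By (5),

$$
(G+\lambda V)'=Q,\qquad (G-\lambda V)'+2\lambda(G-\lambda V)=Q\ge0 .
$$

The first relation gives $G+\lambda V=M\varepsilon+\lambda V(0)+\int_0^tQ$. The second gives $G-\lambda V\ge e^{-2\lambda t}\big(M\varepsilon-\lambda V(0)\big)\ge-\lambda V(0)$. Adding them, we get

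$$
2G\ge M\varepsilon+\int_0^tQ .
\tag{8}
$$

**Step 3: normalization.** Let $\gamma=a(pq-1)$. Since $1-\gamma=(pq-1)\theta$, we have $0\le\gamma\le1$. With the nondecreasing weight $w=\varepsilon^{-p}(1+t)^{a(p-1)}$, define

$$
X=wF,\qquad Y=1+\frac1{M\varepsilon}\int_0^tQ,\qquad \sigma=\varepsilon^{pq-1}(1+t)^{-\gamma}.
\tag{9}
$$

Then $X\ge0$, $Y\ge1$, $0<\sigma\le1$ and $\sigma'=-\gamma\sigma/(1+t)\ge-\sigma$. Using (7), (6) and (8) in turn,

$$
X'+(\lambda+b)X\ge wP\ge C_0^{1-p}\Big(\frac G\varepsilon\Big)^p\ge C_0^{1-p}\Big(\frac M2\Big)^pY^p .
\tag{10}
$$

Using (6) and $a(q-1)+aq(p-1)=\gamma$,

$$
Y'=\frac Q{M\varepsilon}\ge\frac{C_0^{1-q}}{M\varepsilon}\,(1+t)^{-a(q-1)}\,w^{-q}X^q=\frac{C_0^{1-q}}M\,\sigma X^q .
\tag{11}
$$

So the Lemma applies with $k=\lambda+b$ and $c=\min\{C_0^{1-p}(M/2)^p,\ C_0^{1-q}/M\}$, neither of which depends on $\varepsilon$. It gives

$$
\int_0^T(1+t)^{-\gamma}\,dt\le C_1\varepsilon^{-(pq-1)} .
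$$

If $\theta=0$, then $\gamma=1$ and this reads $\log(1+T)\le C_1\varepsilon^{-(pq-1)}$. If $\theta>0$, it gives

$$
(1+T)^{(pq-1)\theta}\le1+C_1\varepsilon^{-(pq-1)}\le(1+C_1)\,\varepsilon^{-(pq-1)} .
$$

These are the two bounds in (2). $\blacksquare$

## 4. A complement: the data of $u$ need no sign

This section is not needed for the Theorem. It shows that a small change in $E$ removes one more hypothesis of [1].

**Proposition.** *Drop the assumption $u_0,u_1\ge0$ in the Theorem. Then (2) still holds for $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0\in(0,1]$ may now depend on $u_0$ and $u_1$ as well.*

*Proof.* Relations (4), (5), (6) and (8) did not use the signs of $u_0,u_1$. Put

$$
\kappa=\frac{1+b}\lambda,\qquad k=\lambda+b+\kappa,\qquad Z=F-\kappa|U| .
$$

The first equation in (4) gives $|U|'\le|F|-\lambda|U|$. Combining this with the second, we get

$$
Z'\ge P-k|F|,\qquad Z\le|F| .
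$$

Keep $w,Y,\sigma,c$ from Step 3 and set $X=w|F|$. As in (10) and (11), we have $wP\ge cY^p$ and $Y'\ge c\sigma X^q$. The weight

$$
h=\sigma w=\varepsilon^{p(q-1)-1}(1+t)^{-ap(q-1)}
$$

satisfies $-h\le h'\le0$, because $0\le ap(q-1)\le\gamma\le1$. Hence $h'Z\ge h'|F|\ge-\sigma X$, and

$$
(hZ)'\ge\sigma\big(cY^p-(k+1)X\big).
$$

Choose $K>1$ as in the Lemma and set $E=KY+hZ$. Then $E$ satisfies (3), and $E\le KY+\sigma X\le(K+1)\max\{X,Y\}$.

Since $Z(0)/\varepsilon$ is independent of $\varepsilon$, we have $E(0)=K+O(\varepsilon^{p(q-1)})\ge1$ for small $\varepsilon$. By (3), $E\ge1$ on $[0,T)$. The argument following (3) therefore gives $\int_0^T\sigma\,dt\le C_1$, and (2) follows as in Step 3. $\square$
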